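\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the stability of\\ Lewis and Vogel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A theorem of Lewis and Vogel \cite{LV2} characterizes balls, among bounded
domains whose surface measure has at most Euclidean growth, by the constancy
of the Poisson kernel. Without the growth condition there are other examples
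\cite{LV1}. Preiss and Toro \cite{PT} showed that the characterization is
stable: an almost constant Poisson kernel forces the domain to be close to a
ball and its boundary to be flat at all small scales. The purpose of this
paper is to give a short, self-contained proof of their theorem.

Let $\Om\subset\RR^{n+1}$, $n\ge2$, be a bounded domain of finite perimeter
with $0\in\Om$ and $\cH^n(\po)<\infty$. Write $G$ and $\omega$ for its Green
function and harmonic measure with pole at $0$, and suppose that
$d\omega=h\,d\cH^n$ on $\po$. As in \cite{PT}, it is understood that $G$
vanishes continuously on $\po$. The growth condition is
\begin{equation}\label{growth}
\sup_{0<r<1}\ \sup_{Q\in\po}\ r^{-n}\cH^n(\po\cap B(Q,r))<\infty .
\end{equation}
Let $R$ be the radius for which $\cH^n(\p B(0,R))=1$. The two results are
the following.

\begin{theorem}[\cite{LV2}]\label{thmLV}
If \eqref{growth} holds and $h=1$, then $\Om=B(0,R)$.
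\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{PT}}]\label{thmPT}
For every small $\s>0$ there is $\e=\e(n,\s)>0$ such that, if \eqref{growth}
holds and $|\log h|<\e$ on $\po$, then $\po$ is $\s$-Reifenberg flat.
\end{theorem}

We obtain Theorem \ref{thmPT} with $\e$ proportional to $\s$ (see Theorem
\ref{main}). The plan is that of \cite{PT}: bound $|\nabla G|$, trap $\po$
in a thin annulus, and carry the resulting flatness down to smaller scales.
The simplification lies in how these steps are done.

The main saving is in the last step. Preiss and Toro follow Alt and
Caffarelli \cite{AC} and Kenig and Toro \cite{KT}. That method needs a lemma
passing from one-sided to two-sided flatness, compactness of height
functions, an area comparison, and a Green function estimate for the
limiting height. The shortest alternative known to us is De Silva's method
\cite{DS}, which has been applied to distributional solutions in Lipschitz
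domains in \cite{DR}. It rests on a Harnack inequality at the free boundary,
which is proved with barriers and iterated to obtain compactness. We take
from \cite{DS} the notion of flatness, the linearization and the reflection
argument, but we need no Harnack inequality and no compactness up to the
boundary. Instead we take an upper limit of the linearized functions, in the
manner of Barles and Perthame \cite{BP}. After reflection, the lower bound on
$h$ makes this limit subharmonic, and the upper bound on $|\nabla G|$ makes
it superharmonic.

The gradient bound is due to Lewis and Vogel, and we keep their idea of
playing the points where $|\nabla G|$ is nearly maximal against the density
theorem for Hausdorff measure. One blow-up and Fubini's theorem replace the
auxiliary Green function, the covering of level sets and the estimates of
spherical means. Related bounds, proved differently, are in
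\cite[Theorem 6.3]{AC} and \cite{FZ}. Finally, the lower bound for the slope
at an exterior touching point (\cite[Lemma 4.10]{AC}, \cite[Lemma 3.2]{PT})
is obtained by an integration by parts, with no blow-up.

Section 2 fixes the notation and states the main theorem. Section 3 contains
the gradient bound and the comparison with balls, and Section 4 the proof of
flatness. Two consequences are recorded in Section 5. Numbered references to
\cite{PT} are to the arXiv version.

\section{Preliminaries}

Balls are open. We denote by $\alpha_n$ the volume of the unit ball of
$\RR^n$ and by $s_n$ the area of the unit sphere of $\RR^{n+1}$, so that
$s_nR^n=1$. The fundamental solution is $\Gamma(|X|)$, where
$\Gamma(r)=r^{1-n}/((n-1)s_n)$. For sets $E,F$ let
\[
D[E,F]=\sup_{X\in E}d(X,F)+\sup_{X\in F}d(X,E).
\]

\begin{defn}
The set $\po$ is \emph{$\s$-Reifenberg flat} if there is $r_0>0$ such that,
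whenever $Q\in\po$ and $0<r\le r_0$, some $n$-plane $L$ through $Q$ satisfies
$D[\po\cap B(Q,r),L\cap B(Q,r)]\le\s r$.
\end{defn}

We extend $G$ by zero. Then $G$ is continuous in $\RR^{n+1}\setminus\{0\}$,
and it is positive exactly in $\Om$. This convention, also made in
\cite[Section 4]{PT}, excludes examples such as a punctured ball, for which
Theorems \ref{thmLV} and \ref{thmPT} would fail.

Besides the elementary theory of subharmonic functions \cite{H}, we use four
classical facts.

\begin{itemize}
\item[(F1)] $\Delta G=\omega-\delta_0$ in the sense of distributions. In
particular, for $Q\in\po$ and $r<|Q|$, the mean of $G$ over $\p B(Q,r)$ is
$s_n^{-1}\int_0^r\omega(B(Q,\rho))\rho^{-n}\,d\rho$.

\item[(F2)] If $u$ is positive and harmonic in $B(X,r)$, then
$|\nabla u(X)|\le(n+1)u(X)/r$.

\item[(F3)] If $\xi$ is a compactly supported Lipschitz vector field, then
$|\int_\Om\dv\xi|\le\int_{\po}|\xi|\,d\cH^n$. This follows from the
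Gauss--Green theorem for sets of finite perimeter \cite[Chapter 5]{EG}.

\item[(F4)] If $E$ is a Borel set with $\cH^n(E)<\infty$, then for
$\cH^n$-a.e.\ $Q\in E$,
\[
\limsup_{\rho\to0}\ \sup_{X:\,Q\in B(X,\rho)}
\frac{\cH^n(E\cap B(X,\rho))}{\alpha_n\rho^n}\le1 .
\]
This is the upper convex density theorem \cite[Section 2.2]{F}.
\end{itemize}

For the rest of the paper $\Om$ is as in the introduction, it satisfies
\eqref{growth}, and
\begin{equation}\label{hyp}
e^{-\e}\le h\le e^{\e}\qquad\cH^n\text{-a.e.\ on }\po .
\end{equation}

\begin{theorem}\label{main}
There are positive constants $\e_0$, $\beta$ and $C$, depending only on $n$,
with the following property. If $0<\e\le\e_0$, $Q\in\po$ and
$0<r\le\sqrt\e$, then some $n$-plane $L$ through $Q$ satisfies
\begin{equation}\label{concl}
\frac1r D[\po\cap B(Q,r),L\cap B(Q,r)]\le
C\Big(\e+\sqrt\e\,\big(r/\sqrt\e\big)^{\beta}\Big).
\end{equation}
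In particular $\po$ is $2C\e$-Reifenberg flat, and Theorem \ref{thmPT} holds.
\end{theorem}

\section{Rough geometric properties}

In this section $\e\ge0$ is arbitrary. Put
\[
R_1=\min_{Q\in\po}|Q|,\qquad R_2=\max_{Q\in\po}|Q|,\qquad
M=\limsup_{X\to\po,\ X\in\Om}|\nabla G(X)| .
\]

\begin{mlem}
We have $M\le e^\e$. Moreover, with $b=2(n+1)/R_1$,
\begin{equation}\label{grad}
|\nabla G|\le e^\e+bG\qquad\text{in }\Om\setminus B(0,R_1/2).
\end{equation}
\end{mlem}

We first check that $M$ is finite; this is the only use of \eqref{growth}.
Let $X\in\Om$ be at a small distance $d$ from $\po$, and let $Q$ be a nearest
boundary point. By (F1), \eqref{growth} and \eqref{hyp}, the mean of $G$
over $\p B(Q,2d)$ is $O(d)$. Since $G$ is nonnegative and subharmonic away
from $0$, it is bounded by its Poisson integral in $B(Q,2d)$, and so
$G(X)=O(d)$. Now (F2) gives $M<\infty$. Thus $G$ is locally Lipschitz in
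$\RR^{n+1}\setminus\{0\}$.

The next lemma says that a point where the gradient is nearly maximal is the
center of a ball of large harmonic measure.

\begin{lemma}\label{heavy}
Let $0<m<M$. There are $A>1$ and $\delta\in(0,M)$ such that, if $X\in\Om$,
$G(X)<\delta$ and $|\nabla G(X)|>M-\delta$, then
\[
\omega(B(X,\rho))>m\,\alpha_n\rho^n\qquad\text{for }\rho=AG(X)/M .
\]
\end{lemma}

\begin{proof}
Fix $A$ with $M(A^2-1)^{n/2}>mA^n$. If no $\delta$ works, the conclusion
fails along a sequence $X_k$ with $G(X_k)\to0$ and $|\nabla G(X_k)|\to M$.
Set
\[
r_k=G(X_k)/M,\qquad v_k(Y)=G(X_k+r_kY)/r_k .
\]
Then $v_k(0)=M$, and on every fixed ball the Lipschitz constant of $v_k$ is
at most $M+o(1)$. A subsequence converges locally uniformly to an
$M$-Lipschitz function $v\ge0$ which is harmonic in $\{v>0\}$, with $v(0)=M$
and $\nabla v(0)=M\nu$ for some unit vector $\nu$.

Let $U$ be the component of $\{v>0\}$ containing $0$. The harmonic function
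$\p_\nu v$ attains its maximum $M$ at $0$. Hence $\nabla v=M\nu$ and
$v=M(1+\langle Y,\nu\rangle)$ in $U$. Since $v=0$ on $\p U$, the set $U$ is
the half-space $\{\langle Y,\nu\rangle>-1\}$. The function
$v-M(1+\langle Y,\nu\rangle)^+$ is continuous, nonnegative, and harmonic
where it is positive, so it is subharmonic. Therefore
$\Delta v\ge M\cH^n|_{\p U}$. As the measures $\Delta v_k$ converge weakly
to $\Delta v$,
\[
\liminf_{k\to\infty}\frac{\omega(B(X_k,Ar_k))}{r_k^n}\ge\Delta v(B(0,A))
\ge M\alpha_n(A^2-1)^{n/2}>m\,\alpha_nA^n .
\]
This contradicts the choice of $X_k$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
By (F2), $|\nabla G|\le bG$ on $\p B(0,R_1/2)$. For $a>0$ define
\[
V_a=(|\nabla G|-bG-a)^+\ \text{ in }\Om\setminus B(0,R_1/2),\qquad
V_a=0\ \text{ in }B(0,R_1/2).
\]
This function vanishes near $\overline B(0,R_1/2)$, so it is continuous,
bounded and subharmonic in all of $\Om$. Also
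$\limsup_{X\to\po}V_a(X)=(M-a)^+$. Once we know that $M\le e^\e$, the
maximum principle gives $V_{e^\e}=0$, which is \eqref{grad}.

Suppose then that $M>e^\e$. Choose $m\in(e^\e,M)$, and take $A$ and $\delta$
from Lemma \ref{heavy}. For $0<\lambda<\delta/2$ let
\[
S_\lambda=\{X\in\Om:\ \lambda\le G(X)\le2\lambda,\ |\nabla G(X)|>M-\delta\}.
\]
For $X\in S_\lambda$ let $B_X=B(X,AG(X)/M)$, and let $N_\lambda$ be the
union of these balls. Their radii are comparable to $\lambda$. By Lemma
\ref{heavy} and \eqref{hyp}, the density ratio of $\po$ in each of them
exceeds $e^{-\e}m>1$. So by (F4), almost every point of $\po$ lies outside
$N_\lambda$ for all small $\lambda$, and hence $\omega(N_\lambda)\to0$ as
$\lambda\to0$. By Fubini's theorem, with constants independent of $\lambda$,
\[
c\lambda^n|S_\lambda|\le\int_{S_\lambda}\omega(B_X)\,dX
=\int_{N_\lambda}\big|\{X\in S_\lambda:Q\in B_X\}\big|\,d\omega(Q)
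\le C\lambda^{n+1}\omega(N_\lambda).
\]
Thus $|S_\lambda|=o(\lambda)$.

Let $V=V_{M-\delta}$. Fix a smooth convex function $\Phi$ with $\Phi=0$ on
$(-\infty,1]$ and $\Phi'=1$ on $[2,\infty)$. The functions
$G_\lambda=\lambda\Phi(G/\lambda)$ are nonnegative, compactly supported in
$\Om$, smooth away from $0$, and they tend to $G$ pointwise. Since $V$
vanishes near $0$ and wherever $|\nabla G|\le M-\delta$,
\[
\int_\Om G_\lambda\,d(\Delta V)=\int_\Om V\Delta G_\lambda
=\frac1\lambda\int_\Om V\,\Phi''(G/\lambda)|\nabla G|^2
\le\frac{C|S_\lambda|}{\lambda}\longrightarrow0 .
\]
By Fatou's lemma the nonnegative measure $\Delta V$ is zero. So $V$ is
harmonic in the connected set $\Om$ and vanishes near $0$, whence $V=0$.
This is impossible, because $\limsup_{X\to\po}V(X)=\delta$.
\end{proof}

The lower bound on $h$ is used only through the following lemma.

\begin{lemma}\label{touch}
Let $P\in\overline\Om\setminus\{0\}$, and let $\phi$ be smooth near $P$ with
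$\Delta\phi(P)<0$. If the restriction of $G-\phi$ to $\overline\Om$ has a
local maximum at $P$, then $P\in\po$ and $|\nabla\phi(P)|\ge e^{-\e}$.
\end{lemma}

\begin{proof}
Since $G$ is harmonic in $\Om\setminus\{0\}$, we have $P\in\po$. Suppose
that $|\nabla\phi(P)|<e^{-\e}$. Add a small multiple of $|X-P|^2$ to $\phi$,
so that the maximum becomes strict, and then add a suitable constant. On a
small ball $B$ about $P$ we then have
\[
\Delta\phi<0,\quad|\nabla\phi|<e^{-\e}\ \text{ in }B,\qquad
G(P)>\phi(P),\qquad G<\phi\ \text{ on }\overline\Om\cap\p B .
\]
Multiplying $(G-\phi)^+$ by a cutoff gives a Lipschitz function $f\ge0$,
compactly supported in $B$, which equals $(G-\phi)^+$ on
$\overline\Om\cap B$. By (F1) and (F3),
\begin{align*}
\int_\Om\big(|\nabla f|^2-f\Delta\phi\big)
&=\int_\Om\langle\nabla G,\nabla f\rangle-\int_\Om\dv(f\nabla\phi)\\
&\le\int_{\po}f\,(|\nabla\phi|-h)\,d\cH^n\le0 .
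\end{align*}
But the left side is positive, since $f>0$ near $P$.
\end{proof}

We now compare $G$ with the functions $g_i(X)=\Gamma(|X|)-\Gamma(R_i)$,
$i=1,2$. The function $G-\Gamma(|\cdot|)$ is harmonic in $\Om$, and its
boundary values lie between $-\Gamma(R_1)$ and $-\Gamma(R_2)$. Also
$g_1\le0$ outside $\Om$. Therefore
\begin{equation}\label{sandwich}
G\ge g_1\ \text{ in }\RR^{n+1}\setminus\{0\},\qquad
G\le g_2\ \text{ in }\overline\Om\setminus\{0\}.
\end{equation}

\begin{lemma}\label{annulus}
We have $B(0,R_1)\subset\Om\subset B(0,R_2)$ and
$e^{-\e/n}R\le R_1\le R_2\le e^{\e/n}R$.
\end{lemma}

\begin{proof}
The inclusions are clear. Take $P_i\in\po$ with $|P_i|=R_i$, and note that
$|\nabla g_i(P_i)|=(R/R_i)^n$. Along the radius ending at $P_1$ we have
$G\ge g_1$, and both functions vanish at $P_1$. So
$(R/R_1)^n\le M\le e^\e$.

For $\gamma>0$, the function $\phi=(1+\gamma)g_2-g_2^2$ vanishes at $P_2$.
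Near $P_2$ it satisfies $\phi\ge g_2\ge G$ on $\overline\Om$, and
$\Delta\phi=-2|\nabla g_2|^2<0$. Lemma \ref{touch} gives
$(1+\gamma)(R/R_2)^n\ge e^{-\e}$. Let $\gamma\to0$.
\end{proof}

\section{Fine geometric properties}

\begin{defn}\label{flat}
Let $Q\in\po$ and $r\le|Q|$. We call $G$ \emph{$\s$-flat} in $B(Q,r)$ if,
for some unit vector $\nu$,
\begin{align*}
G(X)&\ge\langle X-Q,\nu\rangle-\s r\qquad\text{for }X\in B(Q,r),\\
G(X)&\le\langle X-Q,\nu\rangle+\s r\qquad\text{for }X\in\overline\Om\cap B(Q,r).
\end{align*}
\end{defn}

These inequalities imply that, for $X\in B(Q,r)$,
\begin{equation}\label{slab}
\langle X-Q,\nu\rangle>\s r\ \Rightarrow\ X\in\Om,\qquad
\langle X-Q,\nu\rangle<-\s r\ \Rightarrow\ X\notin\overline\Om .
\end{equation}

\begin{lemma}\label{improve}
There are $\kappa\in(0,\frac14]$ and $\eta\in(0,1)$, depending only on $n$,
with the following property. Suppose that $G$ is $\s$-flat in $B(Q,r)$, and
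that
\[
0<\s\le\eta,\qquad\e\le\eta\s,\qquad
|\nabla G|\le1+\eta\s\ \text{ in }\Om\cap B(Q,r).
\]
Then $G$ is $\frac\s2$-flat in $B(Q,\kappa r)$.
\end{lemma}

We deduce the main theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{main}]
All constants here depend only on $n$, and $\e_0$ is taken small. Fix
$Q\in\po$ and let $\nu=-Q/|Q|$. By Lemma \ref{annulus},
$|g_i(Q)|+|\nabla g_i(Q)-\nu|\le C\e$. For $r\le\sqrt\e$ the ball $B(Q,r)$
misses $B(0,R_1/2)$, and Taylor's formula gives
\[
|g_i(X)-\langle X-Q,\nu\rangle|\le C(\e+r^2)\qquad\text{for }X\in B(Q,r).
\]
By \eqref{sandwich} and \eqref{grad}, there is therefore $C_1\ge1$ such that
$G$ is $C_1\sqrt\e$-flat in $B(Q,\sqrt\e)$ and
\begin{equation}\label{grad2}
|\nabla G|\le1+C_1(\e+r)\qquad\text{in }\Om\cap B(Q,r),\quad 0<r\le\sqrt\e .
\end{equation}

Set
\[
r_k=\kappa^k\sqrt\e,\qquad\s_k=\eta^{-1}C_1\big(\e+2^{-k}\sqrt\e\big).
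\]
Then $\e\le C_1(\e+r_k)\le\eta\s_k$ and $\s_k/2\le\s_{k+1}$. If $\e_0$ is
small, we also have $\s_k\le\min\{\eta,\kappa/4\}$. By \eqref{grad2}, Lemma
\ref{improve} and induction, $G$ is $\s_k$-flat in $B(Q,r_k)$ for every
$k\ge0$.

Now let $r_{k+1}<r\le r_k$. Then $G$ is $\s$-flat in $B(Q,r)$ with
$\s=\s_k/\kappa\le\frac14$. Let $\nu$ now be the corresponding direction,
and let $L$ be the plane through $Q$ orthogonal to it. By \eqref{slab}, each
point of $\po\cap B(Q,r)$ is within $\s r$ of $L\cap B(Q,r)$. Conversely,
given $Z\in L\cap B(Q,r)$, put $Z'=Q+(1-2\s)(Z-Q)$. The segment with
endpoints $Z'\pm2\s r\nu$ lies in $B(Q,r)$, and by \eqref{slab} it meets
$\po$ within $\s r$ of $Z'$, hence within $3\s r$ of $Z$. So the left side
of \eqref{concl} is at most $4\s_k/\kappa$. Defining $\beta$ by
$\kappa^\beta=\frac12$, we have $2^{-k}\le2(r/\sqrt\e)^\beta$, and
\eqref{concl} follows.
\end{proof}

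\begin{proof}[Proof of Lemma \ref{improve}]
Write $Y=(y,t)\in\RR^n\times\RR$ and $B_\rho=B(0,\rho)$. By the interior
estimates for second derivatives, we can fix $\kappa\le\frac14$ so that
every harmonic function $w$ in $B_1$ with $|w|\le1$ satisfies
\begin{equation}\label{taylor}
|w(Y)-w(0)-\langle\nabla w(0),Y\rangle|\le\kappa/4
\qquad\text{for }|y|\le\kappa,\ |t|\le\kappa .
\end{equation}

Suppose that the lemma fails for $\eta=1/k$, $k=2,3,\dots$. In the $k$-th
counterexample, replace $G$ by $u_k(Y)=G(Q+rY)/r$ and rotate so that
$\nu=e_{n+1}$. Let $\Om_k$ be the rescaled domain,
$F_k=\overline{\Om_k}\cap B_1$, and $\s_k\to0$ the flatness parameter. Then
$0\in\p\Om_k$, and $u_k$ is $(1+\s_k/k)$-Lipschitz in $B_1$. Lemma
\ref{touch} applies to $u_k$ in $B_1$, with $1-\s_k/k$ in place of
$e^{-\e}$. Define
\[
w_k=\frac{u_k-t}{\s_k}\qquad\text{on }F_k .
\]
By flatness, $|w_k|\le1$ and
\[
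B_1\cap\{t>\s_k\}\subset\Om_k,\qquad F_k\subset\{t\ge-\s_k\}.
\]
After passing to a subsequence, $w_k$ converges, locally uniformly with its
derivatives, to a harmonic function in $B_1^+=B_1\cap\{t>0\}$. For $Y\in B_1$
with $t\ge0$ put
\[
w(Y)=\lim_{j\to\infty}\ \sup\{w_k(Z):\ k\ge j,\ Z\in F_k,\ |Z-Y|<1/j\},
\]
and extend $w$ to $B_1$ as an even function of $t$. Then $|w|\le1$, $w$ is
upper semicontinuous, and $w=\lim w_k$ in $B_1^+$. By the definition of $w$,
along any subsequence,
\begin{equation}\label{upper}
Z_k\in F_k,\ \ Z_k\to Y\in B_1\quad\Longrightarrow\quad
\limsup w_k(Z_k)\le w(Y).
\end{equation}
Moreover, for each $Y\in B_1$ with $t\ge0$, equality holds for some
subsequence and some choice of $Z_k$.

\medskip
\noindent\emph{Step 1: $w$ is subharmonic in $B_1$.}
If not, there is a function $H$, harmonic in a ball and continuous on its
closure, such that $w\le H$ on the boundary but not inside. For small $c>0$
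the function $w-(H-c|Y|^2)$ then has an interior maximum. Thus $w-\phi$ has
a local maximum at some point $Y_0$, where $\phi$ is smooth and
$\Delta\phi<0$. Since $w$ is harmonic off $\{t=0\}$, the point $Y_0$ lies on
this plane.

As $w$ is even in $t$, we may replace $\phi$ by its even part. Adding a
small multiple of $|Y-Y_0|^2$, we make the maximum strict. Choose a small
ball $B$ about $Y_0$, and then a small $\gamma>0$, so that
$\psi=\phi-\gamma t$ satisfies
\[
\Delta\psi<0\ \text{ in }B,\qquad\max_{\p B}(w-\psi)<(w-\psi)(Y_0).
\]
By \eqref{upper} and its equality case, for infinitely many $k$ the maximum
of $w_k-\psi$ over $F_k\cap\overline B$ is attained at a point $Y_k\in B$.
In other words, $u_k-(t+\s_k\psi)$ has a local maximum at $Y_k$ relative to
$\overline{\Om_k}$. By Lemma \ref{touch}, $Y_k\in\p\Om_k$, so $Y_k$ is within
$\s_k$ of $\{t=0\}$. Since $\p_t\psi=-\gamma$ on that plane, the same lemma
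gives
\[
1-\s_k/k\le|e_{n+1}+\s_k\nabla\psi(Y_k)|=1-\gamma\s_k+o(\s_k).
\]
This is false for large $k$.

\medskip
\noindent\emph{Step 2: $w$ is harmonic in $B_1$.}
The Lipschitz bound gives $\p_tw_k\le1/k$, so $\p_tw\le0$ in $B_1^+$. Let
$\zeta\in C_c^\infty(B_1)$ be nonnegative and even in $t$. For $\rho>0$,
Green's formula yields
\[
\int_{\{t>\rho\}}w\,\Delta\zeta
=\int_{\{t=\rho\}}(\zeta\,\p_tw-w\,\p_t\zeta)\,dy
\le\int_{\{t=\rho\}}|\p_t\zeta|\,dy=O(\rho).
\]
Letting $\rho\to0$ and using the symmetry, we find
$\int\zeta\,d(\Delta w)\le0$. By Step 1 the measure $\Delta w$ is
nonnegative, so it vanishes, and the subharmonic function $w$ is harmonic.

\medskip
\noindent\emph{Step 3: the contradiction.}
Since $w_k(0)=0$, \eqref{upper} gives $w(0)\ge0$. Since
$u_k(0,t)\le(1+\s_k/k)t$ for $t>0$, we also have $w(0,t)\le0$. Hence
$w(0)=0$. By symmetry $\nabla w(0)=(a,0)$ for some $a\in\RR^n$. For large
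$k$, \eqref{taylor} and \eqref{upper} give
\[
u_k(y,t)\le t+\s_k\big(\langle a,y\rangle+\kappa/3\big)
\qquad\text{on }F_k\cap B_\kappa .
\]
For the lower bound we use only the convergence on the disc
$\{|y|\le\kappa,\ t=\kappa\}$, which is a compact subset of $B_1^+$. For
large $k$ and all $(y,t)\in B_\kappa$, the Lipschitz bound and
\eqref{taylor} give
\begin{align*}
u_k(y,t)&\ge u_k(y,\kappa)-(1+\s_k/k)(\kappa-t)\\
&\ge t+\s_k\big(\langle a,y\rangle-\kappa/3-2\kappa/k\big).
\end{align*}
Let $\nu_k$ be the unit vector in the direction of $(\s_ka,1)$. Then
$t+\s_k\langle a,y\rangle=\langle Y,\nu_k\rangle+O(\s_k^2)$ in $B_1$. So for
large $k$ the function $u_k$ is $\frac{\s_k}2$-flat in $B_\kappa$, contrary
to its choice.
\end{proof}

\section{Applications}

Lemma \ref{annulus} with $\e=0$ is Theorem \ref{thmLV}. For $\e>0$ it gives
the distance estimate of \cite[Theorem 1.2]{PT}.

\begin{corollary}
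If $0<\e\le1$, then $D[B(0,R),\Om]\le2R\sinh(\e/n)<4\e$.
\end{corollary}

\begin{proof}
The first inequality follows from Lemma \ref{annulus}. For the second, note
that $s_n\ge\alpha_n\ge(2/\sqrt n)^n$, so that $R\le\sqrt n/2$.
\end{proof}

The proof of Theorem \ref{main} also locates $\Om$ on one side of each
approximating plane. This is the separation property required of a
Reifenberg flat domain in \cite[Section 2]{PT}.

\begin{corollary}
Let $0<\e\le\e_0$, $Q\in\po$ and $0<r\le\sqrt\e$. The plane $L$ in Theorem
\ref{main} can be chosen so that the points of $B(Q,r)$ at distance more
than $r/4$ from $L$ belong to $\Om$ on one side of $L$, and to its
complement on the other.
\end{corollary}

\begin{proof}
This is \eqref{slab}, since the proof of Theorem \ref{main} shows that $G$
is $\frac14$-flat in $B(Q,r)$ in a direction normal to $L$.
\end{proof}

\end{document}
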